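\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\suchthat}{\mathrel{;}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Envelopes beyond tame singularities]{Continuity of plurisubharmonic envelopes\\ beyond tame singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a continuity criterion for the Perron--Bremermann envelope $P\phi$ of an unbounded function on a bounded B-regular domain. It contains Nilsson's theorem on tame obstacles but puts no bound on the size of the singularities. For $\phi$ continuous in the extended sense, it shows that $P\phi$ is continuous on the closure of the domain if and only if it is asymptotic to a continuous function. This holds whenever $\phi$ is asymptotic to a plurisubharmonic function. We also show that some hypothesis is needed. In particular, the Green function with poles along the divisor of a function in the ball algebra can be discontinuous on a set of nearly full measure, which disproves an assertion of L\'arusson and Sigurdsson. For H\"older continuous generators, in any codimension, the Green function of a strictly pseudoconvex domain is continuous.
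\end{abstract}

\maketitle

\section{Introduction}

We call a function $\phi\colon\Omega\to[-\infty,+\infty]$ on a bounded domain $\Omega\subset\C^n$ \textit{continuous} at $p\in\bar\Omega$ if its upper and lower limits $\phi^*(p)$ and $\phi_*(p)$ agree, and we then write $\phi(p)$ for their common value. Infinite values are allowed, except in the space $C(\bar\Omega)$. The Perron--Bremermann envelope of $\phi$ is
\[
P\phi(z)=\sup\{u(z)\suchthat u\in\psh(\Omega),\ u\le\phi\}.
\]
Suppose that $\Omega$ is B-regular \cite{sibony}, meaning that each element of $C(\bd\Omega)$ extends to an element of $\psh(\Omega)\cap C(\bar\Omega)$. A theorem of Walsh \cite{walsh} then shows that $P$ maps $C(\bar\Omega)$ into itself. Building on \cite{nw}, Nilsson \cite{nilsson} extended this to unbounded $\phi$ continuous on $\bar\Omega$. He assumed that the singularities are tame, in the sense that $\phi$ has a \textit{strong minorant} $v$ and a \textit{strong majorant} $w$ (Definition~\ref{def:strong}), and proved that $P\phi$ is continuous on
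\[
\{v_*>-\infty\}\cap\{w^*<+\infty\}.
\]
Tameness excludes logarithmic poles, the Poisson kernel, and all functions tending to $+\infty$ at the boundary. Later work allows discontinuities on small boundary sets \cite{nilsson2,nilsson3} and more general domains \cite{dlh}. Dao and Nguyen \cite{dn} treat superharmonic obstacles that are compatible with a holomorphic deformation of the domain, and Wikstr\"om \cite{wikstrom} studies the envelope of the upper bounded minorants.

Our main result, Theorem~\ref{thm:main}, replaces the bound on $\phi$ by a bound on the distance from $P\phi$ to some continuous function $\chi$, which may be as singular as we like. Let $v\le\min\{\phi,0\}$ be plurisubharmonic and let $w\geq0$ be plurisuperharmonic. Neither has to be strong. Let $q$ be the supremum of all $u\in\psh(\Omega)\cap C(\bar\Omega)$ with $u+v\le\phi$. If for each $\eps>0$ there is a constant $C$ with
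\[
-\eps(|\chi|+|v|)-C\le P\phi-\chi\le\eps(|\chi|+w)+C(1+q),
\]
then $P\phi$ is continuous on
\[
\{v_*>-\infty\}\cap\{w<+\infty\}.
\]
Nilsson's theorem follows by taking $\chi=0$ and discarding the term $q$. The function $\chi$ makes the criterion necessary as well as sufficient for continuity on $\bar\Omega$, and it covers every obstacle that is asymptotic to a plurisubharmonic function (Corollary~\ref{cor:iff}). The term $q$, which carries no small factor, covers obstacles such as $-\log|f|$ (Corollaries~\ref{cor:holder} and~\ref{cor:inward}).

One would prefer to know that $P\phi$ is continuous wherever it is locally bounded, with no further hypothesis. This is false for $n\ge2$. In Section~\ref{sec:growth} we show that a strong minorant is exactly the condition under which a lower bound on the obstacle forces continuity. We also show that neither exceptional set above can be removed. The second of these examples gives tame harmonic data on the ball for which the solution of the Dirichlet problem is discontinuous, a question left open in \cite{wikstrom}.

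Section~\ref{sec:green} concerns the Green function with poles along a divisor,
\[
G_f=\log|f|+P(-\log|f|).
\]
L\'arusson and Sigurdsson \cite[Theorem~3.9]{ls} asserted that on a B-regular domain $G_f$ is continuous off a pluripolar set if $f$ is holomorphic in $\Omega$ and continuous on $\bar\Omega$. Their erratum records a gap in the proof. Continuity was later obtained in special geometric situations by Nguyen \cite{dieu}. Dao, Nguyen and Tran \cite{dnt} obtained it for reduced divisors defined near $\bar\Omega$, on domains admitting a suitable inward deformation. We show that the original assertion fails in the unit ball, and that on a general B-regular domain continuity can fail even for a hyperplane. On strictly pseudoconvex domains we prove continuity for every ideal with finitely many H\"older continuous generators. The main theorem is proved in Section~\ref{sec:main}, where it also yields a stronger form of the continuity theorem of \cite{dnt}.

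Throughout, $\delta(z)=\dist(z,\bd\Omega)$ and $\B$ is the unit ball. By \textit{gluing} we refer to the following standard fact. Let $u_1\in\psh(\Omega)$, let $u_2$ be plurisubharmonic on an open set $W\subset\Omega$, and suppose that $u_2^*\le u_1$ on $\Omega\cap\bd W$. Then the function equal to $\max\{u_1,u_2\}$ on $W$ and to $u_1$ elsewhere is plurisubharmonic.

\section{Envelopes under a growth condition}\label{sec:growth}

We use the terminology of \cite{nilsson} in the following form.

\begin{definition}\label{def:strong}
A plurisubharmonic function $v\le0$, $v\not\equiv-\infty$, is a \textit{strong minorant} of $\phi$ if for each $\eps>0$ there is a constant $C$ with $\eps v-C\le\phi$ on $\Omega$. We call $w$ a \textit{strong majorant} of $\phi$ if $-w$ is a strong minorant of $-\phi$.
\end{definition}

For negative singularities, no weaker condition on size alone implies continuity.

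\begin{theorem}\label{thm:growth}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded B-regular domain, let $O\subset\Omega$ be open and non-empty, and let $f\colon\bar\Omega\to[0,+\infty]$ be continuous. The following are equivalent.
\begin{enumerate}
\item $-f$ has a strong minorant that is locally bounded on $O$.
\item $P\phi$ is finite and continuous on $O$ for every $\phi$ that is continuous on $\bar\Omega$ and satisfies $-f\le\phi\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is the theorem of \cite{nilsson}; see also Corollary~\ref{cor:tame}. Assume (2). The functions $v_k=P(-(f-k)^+)$, $k\ge0$, increase with $k$ and are finite and continuous on $O$. We claim that they tend to $0$ on $O$.

If not, there are $z_0\in O$ and $c>0$ with $v_k(z_0)<-c$ for all $k$. By Poletsky's theorem \cite{poletsky}, the envelope at $z_0$ of an upper semicontinuous function is the infimum of its boundary means over closed analytic discs in $\Omega$ centered at $z_0$. So for $k\ge1$ there is such a disc $g_k$ with
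\[
\frac1{2\pi}\int_0^{2\pi}(f-k)^+(g_k(e^{it}))\,dt>c.
\]
By Fatou's lemma this inequality survives small perturbations of $g_k$. Since $n\ge2$, after a polynomial approximation and a translation we may assume instead that $g_k$ is a polynomial map with $|g_k(0)-z_0|<1/k$ and $z_0\notin g_k(\C)$. The set $g_k(\C)$ is algebraic, so some polynomial $p_k$ vanishes on it and satisfies $p_k(z_0)\ne0$ and $|p_k|\le1$ on $\bar\Omega$. Choose $\eps_k>0$ so that $\sigma=\sum\eps_k\log|p_k|$ satisfies $\sigma(z_0)>-c/4$. Choose $\theta\in(0,1/4)$ with $\theta v_0(z_0)>-c/4$, and put
\[
\tilde f=\sup_{k\ge1}\min\{(f-k)^+,-\eps_k\log|p_k|\},\qquad \phi=-(1-\theta)\tilde f-\theta f.
\]
On $\{f<\infty\}$ the supremum is locally a finite maximum, and $-f\le\phi\le-\theta f$. Hence $\phi$ is continuous on $\bar\Omega$. As $\tilde f\le-\sigma$, we have $P\phi\ge\sigma+\theta v_0$, so $P\phi(z_0)>-c/2$. But $\tilde f\ge(f-k)^+$ on the disc $g_k$, so $P\phi(g_k(0))<-3c/4$. This contradicts (2) and proves the claim.

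By Dini's theorem, some series $v=\sum_jv_{k_j}$ converges locally uniformly on $O$. Since $v\le-Jf+k_1+\dots+k_J$ for every $J$, its sum is a strong minorant of $-f$.
\end{proof}

\begin{remark}
In $\B$ the function $\log|z|$ has no strong minorant, since such a minorant would have infinite Lelong number at the origin. So there is a continuous $\phi$ with $\log|z|\le\phi\le0$ whose envelope is discontinuous at a point of $\B\setminus\{0\}$, where it is locally bounded.
\end{remark}

We next consider the two exceptional sets. First, the condition $v_*>-\infty$ cannot be relaxed to $v>-\infty$.

\begin{example}
In $\B\subset\C^2$ let $a_j=2^{-j}$ and
\[
v=\log|z_2|+\sum_{j\ge1}4^{-j}\log\frac{|z_1-a_j|}{2}.
\]
Then $v=-\infty$ on the compact set $K=\{0\}\cup\bigcup_j\{z_1=a_j,\ |z_2|\le a_j\}$. By upper semicontinuity there is a continuous $m\colon[0,2]\to[-\infty,0]$ with $m(0)=-\infty$ and $v\le m(\dist(\cdot,K))$. The function $v$ is a strong minorant of $\phi=-|m(\dist(\cdot,K))|^{1/2}$. The envelope $P\phi$ is $-\infty$ on each line $z_1=a_j$, but it is finite at $(0,1/2)$, as is $v$.
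\end{example}

Second, continuity can fail at the poles of a strong majorant.

\begin{proposition}\label{prop:tame}
There is a positive harmonic function $\phi$ on $\B\subset\C^2$, continuous on $\bar\B$ and having a strong majorant, such that $P\phi$ is discontinuous at the origin.
\end{proposition}

\begin{proof}
Let $Z$ be a Cantor subset of the unit circle whose $j$th generation consists of $2^j$ arcs of length $2^{-j}j^{-1/2}$, and let $\nu$ give each such arc mass $2^{-j}$. Then $Z$ has length zero, and $\nu(I)\le C|I|(\log(10/|I|))^{1/2}$ for all arcs $I$. Hence the Poisson integral $H$ of $\nu$ satisfies
\[
H(0)=1,\qquad H(\zeta)\le C\Big(\log\frac2{1-|\zeta|}\Big)^{1/2},
\]
and $H$ extends continuously by zero to the rest of the circle. By a construction of Fatou \cite[Chapter~6]{hoffman}, there is a holomorphic function $k$ on the disc, continuous up to the circle off $Z$, such that $\re k>0$ and $\re k\to+\infty$ at $Z$. Put $\lambda=\re k^{1/2}$, and regard $H$, $k$ and $\lambda$ as functions of $z_1$. Since $1-|z_1|\ge|z_2|^2/2$ on $\B$, the function $w=\re k^{3/4}-\log|z_2|$ is a strong majorant of $H+\lambda$.

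By bounded convergence we can choose $a_j\searrow0$ so that the mean of $\min\{H,j\}$ over the circle $\Gamma_j=\bd\B\cap\{z_2=a_j\}$ is less than $1/j$. Choose $\eps_j>0$ so that $\sigma=\sum\eps_j\log(|z_2-a_j|/2)$ satisfies $\sigma(0)>-1/2$. Take pairwise disjoint closed discs $D_j\not\ni0$ centered at $a_j$, so small that $H\le-\sigma$ on $\bar\B\cap\{z_2\in D_j\}$. On this set $H$ is bounded. Define
\[
\psi_j=\big(H-j+N_j(|z|^2-1-|z_2-a_j|^2)\big)^+\quad\text{for }z_2\in D_j,
\]
and $\psi_j=0$ elsewhere. For large $N_j$, the function $\psi_j$ vanishes near $\{z_2\in\bd D_j\}$, and so it is continuous and plurisubharmonic. Also $\psi_j\le(H-j)^+$, with equality on $\Gamma_j$. The sum $\psi=\sum\psi_j$ is therefore locally finite off $Z\times\{0\}$, and $\psi\le\min\{H,-\sigma\}$. It follows that
\[
\phi_1=H+\lambda-\psi\ge\lambda
\]
is plurisuperharmonic in $\B$ and continuous on $\bar\B$. Let $\phi$ be the Poisson integral of $\phi_1|_{\bd\B}$. Then $0<\phi\le\phi_1$, the function $\phi$ is continuous on $\bar\B$ with boundary values $\phi_1$, and $w$ is a strong majorant of $\phi$.

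The mean value inequality on $\Gamma_j$ gives $P\phi(0,a_j)\le\lambda(0)+1/j$. On the other hand, $u=H+\lambda+\sigma$ is plurisubharmonic and $u\le\phi_1$. For $\eps>0$ the function $u-\eps w$ is bounded from above, so $u-\eps w\le\phi$ by the maximum principle. Thus $u\le\phi$ off $\{z_2=0\}$, and hence everywhere. We conclude that $P\phi(0)\ge u(0)>\lambda(0)+1/2$.
\end{proof}

\begin{remark}
By \cite{nw}, this $P\phi$ is the unique locally bounded maximal plurisubharmonic function below $\phi$ with boundary values $\phi$. In the example of \cite{wikstrom}, the envelope of the upper bounded minorants is discontinuous, but the solution of the Dirichlet problem is continuous.
\end{remark}

\section{Green functions with poles reaching the boundary}\label{sec:green}

For a bounded holomorphic map $F=(f_1,\dots,f_m)\not\equiv0$ on $\Omega$, let $\mathcal G_F$ be the class of plurisubharmonic functions $u\le0$ such that $u\le\log|F|+O(1)$ locally in $\Omega$, and let $G_F=\sup\mathcal G_F$. Rashkovskii and Sigurdsson \cite{rs} proved that $G_F\in\mathcal G_F$. For a single function $f$ and $u\in\mathcal G_f$, the difference $u-\log|f|$ extends plurisubharmonically across the zeros of $f$. Hence $G_f=\log|f|+P(-\log|f|)$, and this is the Green function of \cite{ls}.

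Let $n\ge2$ and $e_1=(1,0,\dots,0)$. On $\bar\B\setminus\{e_1\}$ put
\[
s=\frac{1+z_1}{1-z_1},\qquad H=\re s,\qquad \Pi=\frac{1-|z|^2}{|1-z_1|^2}.
\]
The next lemma produces a divisor whose Green function is close to $0$ at the origin and at most about $-\Pi$ at a prescribed point. The use of peak functions with an averaged phase is familiar from the construction of inner functions in the ball.

\begin{lemma}\label{lem:block}
Let $a\in\B\setminus\{0\}$, $0<r\le1$ and $0<\eta<1/2$. There are $r'\in(0,r)$, a function $h$ holomorphic near $\bar\B$, and a plurisubharmonic function $\sigma\le0$ on $\B$ with $\sigma(0)\ge-\eta$, such that
\begin{enumerate}
\item on $\bar\B$ we have $|h|\le e^H$ in the shell $\{r'<|z-e_1|<r\}$ and $|h|\le\eta$ outside it;
\item $\log|1+h|+\sigma\le\eta$ on $\B$;
\item $u(a)\le-\Pi(a)+2\eta$ for all $u\in\mathcal G_{1+h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
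For a complex line $L\ni a$, let $\mu_L$ be the harmonic measure at $a$ of the disc $L\cap\B$. It depends weakly continuously on $L$, and $\int H\,d\mu_L=H(a)$ if $e_1\notin L$. On the line $L_0$ through $a$ and $e_1$ the function $H-\Pi$ is constant, so $H=H(a)-\Pi(a)$ on $L_0\cap\bd\B\setminus\{e_1\}$. Let $0\le\kappa\le1$ be continuous, equal to $1$ near $e_1$, and zero for $|z-e_1|\ge r/2$. As $L\to L_0$ with $L\neq L_0$,
\[
\int\kappa H\,d\mu_L=H(a)-\int(1-\kappa)H\,d\mu_L\longrightarrow H(a)-\int(1-\kappa)H\,d\mu_{L_0}\ge\Pi(a).
\]
We may therefore fix a line $L\ni a$, containing neither $0$ nor $e_1$, with
\[
\int_{|z-e_1|\le r/2}H\,d\mu_L>\Pi(a)-\eta.
\]
Let $\Gamma=L\cap\bd\B$ and $0<r'<\min\{r,\dist(e_1,\Gamma)\}$. Let $(\pi,\ell)\colon\B\to\B\subset\C\times\C^{n-1}$ be an automorphism that sends $a$ to $0$ and $L\cap\B$ to the first coordinate disc. It extends holomorphically past $\bar\B$, and $|\pi|<1$ on $\bar\B\setminus\Gamma$. As $\ell(0)\neq0$, we can take $\sigma=c\log|\ell|$ with $c>0$ so small that $\sigma(0)\ge-\eta$.

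Choose a continuous function $0<m\le e^H$ on $\bar\B\setminus\{e_1\}$ that equals $e^H$ for $|z-e_1|\le r/2$ and equals $\eta$ for $|z-e_1|\ge r$. By the Fej\'er--Riesz theorem there is a polynomial $k$ with $e^{-\eta}m<|k\circ\pi|<m$ on $\Gamma$. On a small neighborhood $O$ of $\Gamma$ in $\bar\B$ we have
\[
|z-e_1|>r',\qquad |k\circ\pi|<m,\qquad \log(1+|k\circ\pi|)+\sigma\le0.
\]
Put $h=e^{i\theta}\pi^N\,(k\circ\pi)$, with $N\ge1$ so large that $|h|\le\eta$ on $\bar\B\setminus O$. Then (1) and (2) hold for every $\theta$. The average over $\theta$ of $\int\log|1+h|\,d\mu_L$ is
\[
\int\log^+|k\circ\pi|\,d\mu_L>\Pi(a)-2\eta,
\]
so we can fix $\theta$ with $\int\log|1+h|\,d\mu_L>\Pi(a)-2\eta$.

If $u\in\mathcal G_{1+h}$, then $u-\log|1+h|$ extends to a plurisubharmonic function bounded by $-\log|1+h|$. Its value at $a$ is $u(a)$, because $h(a)=0$. The mean value inequality on the circles $L\cap\{|\pi|=t\}$, with $t\nearrow1$, gives (3).
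\end{proof}

\begin{theorem}\label{thm:ball}
Let $n\ge2$ and $0<\eta<1/2$. There is a function $f$, holomorphic in $\B$ and belonging to $C(\bar\B)$, such that
\[
G_f(0)\ge-4\eta\qquad\text{and}\qquad (G_f)_*\le-\Pi\ \text{ on }\B.
\]
The volume of the set where $G_f$ is continuous tends to $0$ with $\eta$.
\end{theorem}

\begin{proof}
Let $(a_j)_{j\ge1}$ be dense in $\B\setminus\{0\}$. Apply Lemma~\ref{lem:block} successively to $a_j$, $r_j$ and $\eta_j=2^{-j}\eta$, where $r_1=1$ and $r_{j+1}=r_j'/2$. This gives functions $h_j$ and $\sigma_j$. The shells are disjoint and shrink to $e_1$. By (1), the product $g=\prod(1+h_j)$ converges locally uniformly on $\bar\B\setminus\{e_1\}$, with $|g|\le2e^{\eta+H}$ and $|g(0)|\ge e^{-2\eta}$. The function
\[
f=(1-z_1)e^{-s}g
\]
satisfies $|f|\le2e^\eta|1-z_1|$, so it extends continuously to $e_1$. It has the same divisor in $\B$ as $g$.

Let $\sigma=\sum\sigma_j$. By (2), $\log|g|+\sigma-\eta\in\mathcal G_f$, whence $G_f(0)\ge-4\eta$. Since $\mathcal G_f\subset\mathcal G_{1+h_j}$, property (3) gives $G_f(a_j)\le-\Pi(a_j)+2\eta_j$, and so $(G_f)_*\le-\Pi$.

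At a point of continuity we thus have $\Pi\le\sqrt\eta$ or $G_f\le-\sqrt\eta$. The mean of $|G_f|$ over $\B$ is at most $|G_f(0)|\le 4\eta$, so both sets have volume tending to $0$ with $\eta$.
\end{proof}

The obstacle $-\log|f|$ is bounded from below, continuous on $\bar\B$ and plurisuperharmonic. So the theorem also shows that a strong majorant cannot be replaced by an ordinary one, even if a pluripolar exceptional set is allowed. The irregularity of $f$ can be transferred to the domain.

\begin{corollary}\label{cor:hyperplane}
There is a bounded B-regular domain in $\C^3$ whose Green function with poles along a hyperplane is discontinuous at a point outside the hyperplane.
\end{corollary}

\begin{proof}
Take $n=2$ and $\eta=1/20$ above, and put $f_0=(1-z_1)e^{-s}$ with $f_0(e_1)=0$. The map
\[
(z,\zeta)\mapsto\big(z,f_0(z)\zeta+f(z)\big)
\]
is continuous and injective on the closed unit ball of $\C^3$, and biholomorphic on the open ball. The image of the open ball is therefore B-regular. The Green function of its last coordinate pulls back to $G=G_{g+\zeta}$. Since $|g+\zeta|\le2e^{\eta-\sigma}$, we have $G\ge\log|g+\zeta|+\sigma-\eta-\log2$, so $G(0,0)\ge-4\eta-\log2>-1$. Restriction to $\zeta=0$ gives $G(z,0)\le G_f(z)$, so $G_*(0,0)\le-\Pi(0)=-1$.
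\end{proof}

Both phenomena disappear under H\"older conditions.

\begin{definition}
A bounded domain $\Omega$ is \textit{H\"older B-regular}, with exponent $\beta\in(0,1]$, if there is a $\beta$-H\"older function $\rho$ on $\bar\Omega$ such that $\rho=0$ on $\bd\Omega$ and $\rho-|z|^2\in\psh(\Omega)$.
\end{definition}

Such a domain is B-regular \cite{sibony}, as $\rho-|\cdot-p|^2$ is a strong barrier at $p\in\bd\Omega$. Strictly pseudoconvex domains and their finite intersections are examples, with $\beta=1$.

\begin{theorem}\label{thm:green}
Let $\Omega$ be H\"older B-regular with exponent $\beta$, and let $F\not\equiv0$ be a holomorphic map to $\C^m$ that is H\"older continuous on $\bar\Omega$. Then $G_F\colon\Omega\to[-\infty,0]$ is continuous, and it is locally $\beta$-H\"older on $\{F\ne0\}$.
\end{theorem}

\begin{proof}
Assume that $|F|\le1$ and $|F(z)-F(z')|\le A|z-z'|^\alpha$, and write $G=G_F$. Given $z$ with $t=|F(z)|>0$, put $r=(t/2A)^{1/\alpha}$ and $R=\log(2/t)$. On $\Omega\cap\bar B(z,r)$ we have $\log|F|\ge-R$. Gluing $Rr^{-2}(\rho-|\cdot-z|^2)$ to $\log|F|$ on $\Omega\cap B(z,r)$ gives an element of $\mathcal G_F$. Hence
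\begin{equation}\label{eq:greenlower}
G(z)\ge Rr^{-2}\rho(z)\ge-C\,\delta(z)^\beta|F(z)|^{-1-2/\alpha}.
\end{equation}

Fix an integer $N$ with $N\alpha\ge1$ and $N\beta\ge1+2/\alpha$. For $h\in\C^n$ with $|h|\le1$ and $1\le i\le m$, let
\[
\Phi(z)=z+f_i(z)^Nh,\qquad W=\{z\in\Omega\suchthat\Phi(z)\in\Omega\}.
\]
The open set $W$ contains the zeros of $F$. On $W$ we have $|F\circ\Phi|\le(1+A)|F|$, so $G\circ\Phi\le\log|F|+O(1)$ locally. On $\Omega\setminus W$ we have $\delta\le|h||F|^N$, so $G\ge-C|h|^\beta$ there by \eqref{eq:greenlower}. Gluing $G\circ\Phi-C|h|^\beta$ to $G$ on $W$ therefore gives an element of $\mathcal G_F$, and
\[
G(z+f_i(z)^Nh)\le G(z)+C|h|^\beta,\qquad z\in W.
\]
Choosing $i$ with $|f_i(z)|\ge|F(z)|/\sqrt m$ yields the H\"older estimate. At the zeros of $F$, the function $G$ tends to $-\infty$.
\end{proof}

\begin{remark}
This is Walsh's argument with a translation that vanishes on the poles. Other deformations preserving a divisor are used in \cite{dieu,dn}. By Theorem~\ref{thm:ball} and Corollary~\ref{cor:hyperplane}, neither of the two H\"older assumptions can be dropped.
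\end{remark}

\section{Envelopes with arbitrary singularities}\label{sec:main}

We work in the following setting. The domain $\Omega$ is bounded and B-regular, $v\le0$ is plurisubharmonic with $v\not\equiv-\infty$, and
\[
X=\{p\in\bar\Omega\suchthat v^*(p)>-\infty\}.
\]
The obstacle $\phi\colon\Omega\to[-\infty,+\infty]$ is upper semicontinuous, satisfies $\phi\ge v$, and is continuous at each point of $X$. We assume that $U=P\phi$ is locally bounded from above. Then $U^*\le\phi$ on $\Omega$, so $U$ is plurisubharmonic, and $U\ge v$. Put
\[
\mathcal Q=\{u\in\psh(\Omega)\cap C(\bar\Omega)\suchthat u+v\le\phi\text{ on }\Omega\},\qquad q=\sup\mathcal Q.
\]
The family $\mathcal Q$ contains $0$ and is closed under finite maxima. So $q$ is non-negative and lower semicontinuous on $\bar\Omega$, and $q\le U-v<\infty$ on $X\cap\Omega$.

\begin{definition}\label{def:asymptotics}
Let $w\ge0$, $w\not\equiv+\infty$, be plurisuperharmonic. We say that $U$ has \textit{continuous asymptotics} relative to $(v,w)$ if there is a continuous function $\chi\colon X\to(-\infty,+\infty]$, finite on $X\cap\Omega$, such that for each $\eps>0$ there is $C\geq0$ with
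\begin{equation}\label{eq:hyp}
-\eps(|\chi|+|v|)-C\le U-\chi\le\eps(|\chi|+w)+C(1+q)\qquad\text{on }X\cap\Omega.
\end{equation}
\end{definition}

The first lemma does not use \eqref{eq:hyp}. It adapts the Hahn--Banach argument behind Edwards' theorem \cite{edwards} to the lower limit of the envelope.

\begin{lemma}\label{lem:measure}
If $z_0\in\Omega$ and $v_*(z_0)>-\infty$, there is a finite positive measure $\mu$ on $\bar\Omega$ with $\int q\,d\mu<\infty$ and
\[
(P(\phi+g))_*(z_0)\le U_*(z_0)+\int g\,d\mu\qquad\text{for all }g\in C(\bar\Omega).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Lambda(g)$. We have $v_*(z_0)\le\Lambda(0)\le U(z_0)$ and $|\Lambda(g)-\Lambda(g')|\le\sup|g-g'|$. Since $P$ is concave and lower limits are superadditive, $\Lambda$ is a finite, continuous, concave functional on $C(\bar\Omega)$. By the Hahn--Banach and Riesz theorems there is a signed measure $\mu$ with $\Lambda(g)\le\Lambda(0)+\int g\,d\mu$ for all $g$. It is positive because $\Lambda$ is increasing. For $u\in\mathcal Q$ we have $v\le P(\phi-u)$, so
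\[
\int u\,d\mu\le\Lambda(0)-\Lambda(-u)\le U_*(z_0)-v_*(z_0).
\]
As $\mathcal Q$ is directed upwards, the same bound holds for $q$.
\end{proof}

In the next two lemmas we assume that $U$ has continuous asymptotics.

\begin{lemma}\label{lem:boundary}
Let $p\in X\cap\bd\Omega$. Then $q(p)\ge\phi(p)$. Moreover, for every real $c<\phi(p)$ and every $\eps>0$, we have $U\ge c+\eps v$ near $p$.
\end{lemma}

\begin{proof}
By B-regularity there is $b\in\psh(\Omega)\cap C(\bar\Omega)$ with $b(p)=0$ and $b<0$ elsewhere. Let $c<c'<\phi(p)$. Since $\chi$ is bounded from below near $p$, \eqref{eq:hyp} gives a ball $B$ centered at $p$ and a constant $A>0$ such that $\phi\ge c'$ and $U\ge\eps v-A$ on $\bar B\cap\Omega$. Take $\lambda>0$ so large that $c'+\lambda b\le-A$ on $\bar\Omega\setminus B$. Then $c'+\lambda b\in\mathcal Q$, so $q(p)\ge c'$. Gluing $c'+\lambda b+\eps v$ to $U$ on $B\cap\Omega$ gives a plurisubharmonic minorant of $\phi$. Hence $U\ge c'+\lambda b+\eps v$ on $B\cap\Omega$, and $c'+\lambda b\ge c$ near $p$.
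\end{proof}

Fix $\eps\in(0,1/5)$, let $C$ be the corresponding constant in \eqref{eq:hyp}, and define
\[
T(z,z')=(1-3\eps)U(z')-\eps w(z')+7\eps v(z)-\eps,\qquad z,z'\in\Omega.
\]
This function is plurisubharmonic on $\Omega\times\Omega$, and it equals $-\infty$ when $z\notin X$.

\begin{lemma}\label{lem:local}
Every $p\in X$ with $q(p)<\infty$ has a neighborhood such that, for all $z\in X\cap\Omega$ and $z'\in\Omega$ in it,
\begin{enumerate}
\item $T(z,z')\le\phi(z)$;
\item $T(z,z')\le U(z)$ if $p\in\bd\Omega$;
\item $T(z,z')\le U(z)+C(2+q(p))+3-\eps\big(\chi^+(z)+|v(z)|\big)$ if $p\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\phi(p)\ge v^*(p)>-\infty$. If $\phi(p)=+\infty$, then $p\in\Omega$ by Lemma~\ref{lem:boundary}, and (1) holds because $U$ is bounded from above near $p$. Otherwise we may assume that $|\phi-\phi(p)|\le\eps/4$ on the neighborhood. Then $U(z')$ and $v(z)$ are both at most $\phi(p)+\eps/4$, so
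\[
T(z,z')\le(1-3\eps)U(z')+3\eps v(z)+\eps v(z)-\eps\le\phi(p)-\tfrac34\eps+\eps v(z).
\]
This gives (1), and by Lemma~\ref{lem:boundary} it also gives (2).

Now let $p\in\Omega$, and put $a=\chi(p)$ and $a'=(1-3\eps)(a+\eps|a|)$. The function $(1-3\eps)U-\eps w$ is upper semicontinuous, and by \eqref{eq:hyp} its value at $p$ is at most $a'+C(1+q(p))$. So near $p$,
\begin{equation}\label{eq:upper}
T(z,z')\le a'+C(1+q(p))+1+7\eps v(z).
\end{equation}
We may assume that $|\chi(z)-a|\le1/2$. Then \eqref{eq:hyp} gives
\begin{equation}\label{eq:lower1}
U(z)\ge a-\eps|a|+\eps v(z)-C-1.
\end{equation}
We claim that
\begin{equation}\label{eq:lower2}
U(z)\ge a'+\eps a^++6\eps v(z)-C-1.
\end{equation}
For $a\ge0$ this follows from \eqref{eq:lower1}, since $(1-3\eps)(1+\eps)+\eps\le1-\eps$. For $a<0$, take the convex combination of \eqref{eq:lower1} and $U(z)\ge v(z)$ with weights $\lambda$ and $1-\lambda$, where
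\[
\lambda=\frac{(1-3\eps)(1-\eps)}{1+\eps}\in[1-5\eps,1].
\]
Finally, (3) follows from \eqref{eq:upper}, \eqref{eq:lower2} and $a^+\ge\chi^+(z)-1$.
\end{proof}

The last term in (3) is the gain from multiplying $U$ by a number less than one and adding a multiple of $v$. It allows us to carry out Walsh's translation argument away from the singularities.

\begin{theorem}\label{thm:main}
In the setting above, suppose that $P\phi$ has continuous asymptotics relative to $(v,w)$. Then $P\phi$ is continuous at every point of
\[
\{z\in\Omega\suchthat v_*(z)>-\infty,\ w(z)<+\infty\},
\]
and it tends to $\phi(p)$ at every $p\in\bd\Omega$ with $v_*(p)>-\infty$. Conversely, if $P\phi$ is continuous at each point of $X$, then it has continuous asymptotics relative to $(v,0)$.
\end{theorem}

\begin{proof}
For the converse take $\chi=U^*|_X$. The boundary statement follows from Lemma~\ref{lem:boundary} and $U\le\phi$. Let $z_0\in\Omega$ satisfy $v_*(z_0)>-\infty$ and $w(z_0)<\infty$, and let $\mu$ be given by Lemma~\ref{lem:measure}. We must show that $U(z_0)\le U_*(z_0)$.

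\textit{Step 1: the region of gluing.} Keep $\eps$, $C$ and $T$ as above, and put $L=4C+3$. Let $M\ge\max\{1,q(z_0)\}$, and then take $K\ge\max\{LM/\eps,|v(z_0)|,\chi(z_0)\}$. The set
\[
E=\{p\in X\suchthat v^*(p)\ge-K,\ \chi(p)\le K,\ q(p)\le2M\}
\]
is compact and contains $z_0$. Cover it by finitely many open balls $B_i$, centered at points $p_i\in E$, such that Lemma~\ref{lem:local} holds on the concentric balls of twice the radius. If $p_i\in\Omega$, we also require $\bar B_i\subset\Omega$. Choose $d>0$ so that $\Omega_d=\{z\in\Omega\suchthat\delta(z)>d\}$ contains $z_0$ and each $\bar B_i$ with $p_i\in\Omega$. Put
\[
W=\Omega_d\cap\bigcup_iB_i,\qquad Z=\bd W\cap\bigcup_{p_i\in\Omega}\bar B_i.
\]
Then $z_0\in W\Subset\Omega$. The compact set $Z$ lies in $\Omega_d\setminus W$, so it meets no $B_i$ and is disjoint from $E$. Hence $q>2M$ on the compact set
\[
Z'=\{z\in Z\suchthat v(z)\ge-K,\ \chi(z)\le K\}.
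\]
By compactness some $u\in\mathcal Q$ satisfies $u>2M$ on $Z'$. The function $g=L(u-M)^+$ belongs to $\psh(\Omega)\cap C(\bar\Omega)$, and
\[
0\le g\le L(q-M)^+,\qquad g\ge LM\ \text{ on }Z'.
\]

\textit{Step 2: translation.} Let $h\in\C^n$ be shorter than $d$ and than the radius of every $B_i$. Then $T_h(z)=T(z,z+h)$ is plurisubharmonic near $\bar W$, and $T_h\le\phi$ on $W$ by Lemma~\ref{lem:local}(1). We claim that $T_h\le U+g$ on $\bd W$.

It is enough to consider $z\in X\cap\bd W$. If $z\notin Z$, then $z$ lies in some $\bar B_i$ with $p_i\in\bd\Omega$, and Lemma~\ref{lem:local}(2) applies. If $z\in Z$, then Lemma~\ref{lem:local}(3) and $q(p_i)\le2M$ give
\[
T_h(z)\le U(z)+LM-\eps\big(\chi^+(z)+|v(z)|\big).
\]
For $z\in Z'$ we use $g(z)\ge LM$. For $z\notin Z'$ the subtracted term is at least $\eps K\ge LM$. This proves the claim.

Gluing $T_h$ to $U+g$ on $W$ now gives a plurisubharmonic minorant of $\phi+g$. Thus $T_h\le P(\phi+g)$ on $W$. Taking $h=z_0-z$, we obtain
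\[
T(z,z_0)\le P(\phi+g)(z)\qquad\text{for all $z$ near $z_0$.}
\]

\textit{Step 3: passage to the limit.} Take lower limits as $z\to z_0$ and apply Lemma~\ref{lem:measure}:
\[
(1-3\eps)U(z_0)-\eps w(z_0)+7\eps v_*(z_0)-\eps\le U_*(z_0)+L\int(q-M)^+\,d\mu.
\]
Neither $L$ nor $\mu$ depends on $M$, and $q$ is $\mu$-integrable. Letting first $M\to\infty$ and then $\eps\to0$, we get $U(z_0)\le U_*(z_0)$.
\end{proof}

We first recover the theorem of \cite{nilsson}, with weaker hypotheses and with $w$ in place of $w^*$.

\begin{corollary}\label{cor:tame}
Let $\Omega$ be a bounded B-regular domain. Suppose that $\phi$ is upper semicontinuous on $\Omega$, has a strong minorant $v$, and is continuous at each point of $\{v^*>-\infty\}$. Suppose also that $P\phi$ has a strong majorant $w$. Then $P\phi$ is continuous at all points of $\Omega$ where $v_*>-\infty$ and $w<+\infty$, and at all points of $\bd\Omega$ where $v_*>-\infty$.
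\end{corollary}

\begin{proof}
After subtracting a constant from $v$ we have $v\le\phi$. Since $w$ is locally integrable, the mean value inequality shows that $P\phi$ is locally bounded from above. Now \eqref{eq:hyp} holds with $\chi=0$.
\end{proof}

For $\phi$ bounded from below, the passage from $w^*$ to $w$ can also be read off from the pointwise argument in \cite{wikstrom}.

We now turn to singularities that are not tame. If $\chi\colon\bar\Omega\to[-\infty,+\infty]$ is continuous, we call $\psi$ \textit{asymptotic} to $\chi$ if for each $\eps\in(0,1)$ there is a constant $C$ such that $|\psi-\chi|\le\eps|\chi|+C$ at the points of $\Omega$ where $\chi$ is finite, and $\psi=\chi$ at the other points of $\Omega$.

\begin{corollary}\label{cor:iff}
Let $\Omega$ be a bounded B-regular domain and let $\phi\colon\bar\Omega\to[-\infty,+\infty]$ be continuous.
\begin{enumerate}
\item Suppose that $P\phi\not\equiv-\infty$ is locally bounded from above. Then $P\phi$ is continuous on $\bar\Omega$ if and only if it is asymptotic to a function continuous on $\bar\Omega$.
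\item If some plurisubharmonic function $\psi\not\equiv-\infty$ is asymptotic to $\phi$, then $P\phi$ is continuous on $\bar\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that if a plurisubharmonic $\psi$ is asymptotic to a continuous $\chi$, then there are $v\in\psh(\Omega)$ and a constant $A$ with
\begin{equation}\label{eq:min}
\min\{\psi,0\}-A\le v\le\min\{\psi,0\}.
\end{equation}
Indeed, $\psi$ is bounded from above on $\{\chi\le2\}$ and from below on $\{\chi\ge-2\}$. Say $|\psi|\le R$ on $\{|\chi|\le2\}$. Let $\kappa\in C^\infty(\C^n)$ equal $R$ on the compact set $\{\chi\le-1\}$ and $-R$ on the compact set $\{\chi\ge1\}$. Define $v_0$ as $\psi+\kappa$ on $\{\chi<-1\}$, as $\max\{\psi+\kappa,0\}$ on $\{|\chi|<2\}$, and as $0$ on $\{\chi>1\}$. These definitions agree on the overlaps. For large $A_1$ and then large $A_2$, the function $v=v_0+A_1|z|^2-A_2$ has the required properties.

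In (1) only sufficiency needs proof. Apply \eqref{eq:min} with $\psi=P\phi$. Then $v\le\phi$ and $X=\{v_*>-\infty\}=\{\chi>-\infty\}$. Theorem~\ref{thm:main} with $w=0$ gives continuity at the points of $X$. At the remaining points $P\phi$ tends to $-\infty$.

For (2), note that $\phi<+\infty$ on $\Omega$, so $P\phi$ is locally bounded from above. Let $v$ satisfy \eqref{eq:min}, let $\eps\le1/2$, and let $C$ be the constant in the comparison of $\psi$ with $\phi$. Then
\[
(1-\eps)\psi+3\eps v-2C\le\phi.
\]
Where $\phi\ge0$ this follows from $v\le0$. Where $\phi<0$ it follows from $v\le\psi$ and $(1+2\eps)(1-\eps)\ge1$. Hence $\psi-4\eps|\psi|-C'\le P\phi\le\phi$ wherever $\psi$ is finite. So $P\phi$ is asymptotic to $\phi$, and (1) applies.
\end{proof}

\begin{remark}
Part (2) applies to $\phi=\psi+g$ for every $g\in C(\bar\Omega)$ and every plurisubharmonic $\psi$ that is continuous on $\bar\Omega$ in the extended sense. One may take $\psi=\log|F|$ with $F$ holomorphic in $\Omega$ and continuous on $\bar\Omega$, or let $\psi$ be any continuous plurisubharmonic function tending to $+\infty$ at $\bd\Omega$. The first has no strong minorant if $F$ has a zero in $\Omega$, and the second has no plurisuperharmonic majorant at all. On compact K\"ahler manifolds, the regularity of envelopes with prescribed analytic singularities is studied in \cite{mccleerey}.
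\end{remark}

The last two corollaries use the term $q$. If $\phi\ge0$ is continuous on $\bar\Omega$, then Theorem~\ref{thm:main} with $v=w=\chi=0$ says that
\begin{equation}\label{eq:bigO}
P\phi\le C(1+q)\quad\Longrightarrow\quad P\phi\text{ is continuous on }\bar\Omega,
\end{equation}
provided that $P\phi$ is locally bounded from above. Here $q$ is the supremum of the minorants of $\phi$ in $\psh(\Omega)\cap C(\bar\Omega)$.

\begin{corollary}\label{cor:holder}
Let $\Omega$ be H\"older B-regular and let $\phi\ge0$. Suppose that $e^{-\phi}$ is H\"older continuous on $\bar\Omega$ and that $e^{c\phi}$ is integrable over $\Omega$ for some $c>0$. Then $P\phi$ is continuous on $\bar\Omega$.
\end{corollary}

\begin{proof}
The mean value inequality for $e^{cu}$, where $u\le\phi$ is plurisubharmonic, gives
\[
P\phi\le\min\{\phi,(2n/c)\log(1/\delta)+C\}.
\]
Let $A$ and $\alpha$ be the H\"older constant and exponent of $e^{-\phi}$. For $z\in\Omega$ put $r=(-2\rho(z))^{1/2}$ and $R=-\log(e^{-\phi(z)}+Ar^\alpha)$. If $R>0$, the function $R+Rr^{-2}(\rho-|\cdot-z|^2)$ is at most $R\le\phi$ on $B(z,r)$ and at most $0$ elsewhere. So it belongs to $\mathcal Q$, and its value at $z$ is $R/2$. Since also $q\geq0$, in all cases
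\[
2q(z)\ge R\ge\min\{\phi(z),(\alpha\beta/2)\log(1/\delta(z))\}-C.
\]
Now apply \eqref{eq:bigO}.
\end{proof}

\begin{corollary}\label{cor:inward}
Let $\Omega$ be a bounded B-regular domain, and let $f$ be holomorphic near $\bar\Omega$ with $f\not\equiv0$ on $\Omega$. Let $S_\tau(z)\in\C^n$ be holomorphic in $(z,\tau)\in\Omega\times\{|\tau|<t_0\}$, with $S_0=\mathrm{id}$. Suppose that there are $c,A>0$ and a neighborhood $V$ of $\{f=0\}\cap\bd\Omega$ such that, for $0<t<t_0$,
\[
S_t(\Omega)\subset\Omega,\qquad |S_t-\mathrm{id}|\le At\ \text{ on }\Omega,\qquad \delta\circ S_t\ge ct\ \text{ on }V\cap\Omega.
\]
Then $P(-\log|f|)$ is continuous on $\bar\Omega$. In particular, $G_f$ is continuous on $\Omega$.
\end{corollary}

\begin{proof}
We may assume that $\phi=-\log|f|\ge0$. As $\phi$ is locally integrable, $U=P\phi$ is locally bounded from above. For $|\zeta_0|\le\Lambda r$ and $a\in\C$, the mean of $\log|\zeta-a|$ over $|\zeta|=r$ is
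\[
\log\max\{r,|a|\}\ge\log|\zeta_0-a|-\log(1+\Lambda).
\]
At $p\in\{f=0\}\cap\bd\Omega$ choose affine coordinates in which $f$ vanishes identically on no axis. By the Weierstrass preparation theorem, near $p$ the function $f$ is a unit times a monic polynomial in any one of the variables. For a fixed small $c'>0$, the closed polydisc with center $S_t(z)$ and radii $c't$ lies in $\Omega$. Applying the inequality above in each variable in turn, we find that the mean of $\log|f|$ over its distinguished boundary is at least $\log|f(z)|-C$, for $z$ near $p$ and small $t$. Hence
\[
U\circ S_t\le\phi+C
\]
on $V'\cap\Omega$, for some open neighborhood $V'\subset V$ of $\{f=0\}\cap\bd\Omega$ and with $C$ independent of small $t$. The function $U$ is bounded from above near the compact set $\bar\Omega\setminus V'$, so after increasing $C$ the inequality holds on all of $\Omega$.

Since $S_t(V'\cap\Omega)\Subset\Omega$, each $U\circ S_t$ is also bounded from above. Therefore $U\circ S_t-C\le P(\min\{\phi,k\})$ for some $k$, and the right-hand side belongs to $\mathcal Q$ by Walsh's theorem. Thus $U\circ S_t\le q+C$. The function $\tau\mapsto U(S_\tau(z))$ is subharmonic near $0$, and a segment is not thin at its endpoint. So $U(z)=\limsup_{t\searrow0}U(S_t(z))\le q(z)+C$, and \eqref{eq:bigO} applies.
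\end{proof}

\begin{remark}
The deformation hypothesis is taken from \cite{dnt}. It holds on every convex domain, with $S_\tau(z)=z+\tau(z_*-z)$ for a fixed $z_*\in\Omega$. The continuity theorem of \cite{dnt} assumes in addition that the divisor is reduced and that the orbits of its singular boundary points leave it. Corollary~\ref{cor:inward} needs neither assumption, and it also gives continuity of $G_f-\log|f|$ across the divisor. By Corollary~\ref{cor:hyperplane}, B-regularity alone is not enough. We do not know whether B-regularity together with a smooth boundary suffices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dn} H. H. Dao and Q. D. Nguyen, \emph{Complex Dirichlet problem with unbounded boundary values}, arXiv:2610.00914.

\bibitem{dnt} H. H. Dao, Q. D. Nguyen and D. H. Tran, \emph{Continuity of pluricomplex Green functions with hypersurface poles on certain B-regular domains}, arXiv:2610.00909.

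\bibitem{dlh} N. Q. Dieu, T. V. Long and T. D. Hieu, \emph{Dirichlet problem for plurisubharmonic functions on bounded quasi B-regular domains in $\C^n$}, arXiv:2509.12063.

\bibitem{edwards} D. A. Edwards, \emph{Choquet boundary theory for certain spaces of lower semicontinuous functions}, in Function Algebras, Scott--Foresman, 1966, 300--309.

\bibitem{hoffman} K. Hoffman, \emph{Banach spaces of analytic functions}, Prentice-Hall, 1962.

\bibitem{ls} F. L\'arusson and R. Sigurdsson, \emph{Plurisubharmonic extremal functions, Lelong numbers and coherent ideal sheaves}, Indiana Univ. Math. J. \textbf{48} (1999), 1513--1534; erratum, \textbf{50} (2001).

\bibitem{mccleerey} N. McCleerey, \emph{Envelopes with prescribed singularities}, arXiv:1807.05817.

\bibitem{dieu} Q. D. Nguyen, \emph{Continuity of pluricomplex Green functions with poles along a hypersurface}, Ark. Mat. \textbf{43} (2005), 181--200.

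\bibitem{nilsson} M. Nilsson, \emph{Continuity of envelopes of unbounded plurisubharmonic functions}, arXiv:2109.13625.

\bibitem{nilsson2} M. Nilsson, \emph{Plurisubharmonic functions with discontinuous boundary behavior}, arXiv:2210.00768.

\bibitem{nilsson3} M. Nilsson, \emph{Quasibounded solutions to the complex Monge--Amp\`ere equation}, arXiv:2505.09301.

\bibitem{nw} M. Nilsson and F. Wikstr\"om, \emph{Quasibounded plurisubharmonic functions}, arXiv:2005.09505.

\bibitem{poletsky} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part 1 (1991), 163--171.

\bibitem{rs} A. Rashkovskii and R. Sigurdsson, \emph{Green functions with singularities along complex spaces}, Internat. J. Math. \textbf{16} (2005), 333--355.

\bibitem{sibony} N. Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J. \textbf{55} (1987), 299--319.

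\bibitem{walsh} J. B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{wikstrom} F. Wikstr\"om, \emph{Perron envelopes with globally bounded minorants}, arXiv:2607.24139.

\end{thebibliography}

\end{document}
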